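\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Oc}{\overline{\Omega}}
\newcommand{\gd}{\Gamma_{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Strong Stein Neighborhood Bases and Formal Analytic Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stein neighborhood basis, finite type, analytic discs}

\begin{abstract}
Let $\Omega\subset\C^n$ be a smooth bounded pseudoconvex domain. \c{S}ahuto\u{g}lu characterized the existence of a strong Stein neighborhood basis for $\Oc$ by an inequality in the Levi null directions at the points of infinite type. We give a short self-contained proof of his theorem. The original proof rests on Catlin's theorem that finite type implies property $(P)$. We use instead Cauchy's theorem on a formal family of analytic discs.
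\end{abstract}

\maketitle

\section{Introduction}

Every pseudoconvex domain in $\C^n$ is an increasing union of smooth pseudoconvex domains. Approximation from the outside can fail: in 1977 Diederich and Forn\ae ss \cite{DF77} constructed a smooth bounded pseudoconvex domain whose closure has no basis of pseudoconvex neighborhoods. When such a basis exists, one would like it to consist of the sublevel sets $\{\rho<\eps\}$, for all small $\eps>0$, of a single defining function $\rho$. The closure is then said to have a \emph{strong Stein neighborhood basis}. \c{S}ahuto\u{g}lu \cite{Sah} proved that this property can be tested in the Levi null directions over the points of infinite type. His theorem is stated in Section \ref{statement}, after the necessary notation.

The difficulty is that the test says nothing about the points of finite type. In \cite{Sah} they are handled by placing them in the boundary of a finite type subdomain, applying Catlin's theorem that such a domain has property $(P)$ \cite{Cat84a}, and gluing the resulting weights across three nested neighborhoods of the infinite type points. Harrington \cite[Sections 5 and 6]{Har} makes a similar passage and also relies on Catlin's theorem. The related criteria of Yum \cite{Yum} and Adachi and Yum \cite{AY} are conditions at all weakly pseudoconvex points, so they do not address this step. Catlin's theorem depends on his long study of the multitype \cite{Cat84b}. Zaitsev \cite{Zai} has given a second proof, also long, based on another multitype, formal orbits, and relative contact orders.

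The proof below needs no multitype, property $(P)$, subdomains, or gluing, and it does not use the openness of finite type. From several complex variables we quote only the two textbook descriptions of pseudoconvexity recalled in Section \ref{notation}. There are two steps. First, a minimal set on which the desired inequality cannot be achieved must have Levi null tangent directions. Second, a set with such tangent directions contains a point of infinite type (Proposition \ref{curve}). For the second step we lift the set by its complex tangent hyperplanes, attach formal discs to the lift, and show by Cauchy's theorem that the discs lie in the boundary.

Several of the ideas are borrowed. The formulas of Lemma \ref{formula} and the exponential weight in Lemma \ref{positive} come from \cite{Sah}. The first step is a variant of the reduction to the Levi core of Dall'Ara and Mongodi \cite{DM}, who turn to Catlin's work in the finite type case. Proposition \ref{curve} is a smooth counterpart of a theorem of Diederich and Forn\ae ss \cite{DF78} on real analytic boundaries, and its closest predecessor is the formal version of that theorem in \cite{Zai}. Bedford and Forn\ae ss \cite{BF81} used analytic discs to find complex manifolds in pseudoconvex boundaries. The lift is Webster's \cite{Web}, discs attached to it are akin to Lempert's stationary discs \cite{Lem}, and the equation we solve is Bishop's \cite{Bis}. Our contribution is the direct proof of Proposition \ref{curve} and the resulting proof of the theorem.

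Section \ref{notation} fixes the notation and Section \ref{statement} contains the statements. We deduce Theorem \ref{main} from Proposition \ref{curve} in Section \ref{proofmain}, and we prove the proposition in Section \ref{proofcurve}.

\section{Notation and Definitions}\label{notation}

Throughout, smooth means $C^\infty$, and $\Omega\subset\C^n$, $n\geq2$, is a smooth bounded pseudoconvex domain with outward unit normal $\vec n$. A defining function is a smooth function $r$ on a neighborhood of $\Oc$ with $r<0$ on $\Omega$, $r>0$ off $\Oc$, and $\nabla r\neq0$ on $b\Omega$. For $W,Y\in\C^n$ we write
\[
W(r)=\sum_j w_j r_{z_j},\qquad
\Lev_r(z;W,\overline Y)=\sum_{j,k}r_{z_j\bar z_k}(z)w_j\bar y_k,\qquad
\Lev_r(z;W)=\Lev_r(z;W,\overline W).
\]
We use two standard facts \cite[Section 2.6]{Hor}. A smooth bounded domain is pseudoconvex if and only if $\Lev_r(z;W)\geq0$ whenever $z$ is a boundary point and $W(r)(z)=0$ (Levi's condition). On a pseudoconvex domain, $-\ln\operatorname{dist}(\cdot,b\Omega)$ is plurisubharmonic.

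A point $p\in b\Omega$ is of infinite type \cite{DA} if $\operatorname{ord}_0(r\circ\gamma)/\operatorname{ord}_0(\gamma-p)$ has supremum $\infty$ over the nonconstant holomorphic germs $\gamma:(\C,0)\to(\C^n,p)$. Let $\Omega_\infty$ be the set of these points, and let
\begin{align*}
\Nul&=\{(z,W)\in b\Omega\times\C^n:\|W\|=1,\ W(r)(z)=\Lev_r(z;W)=0\},\\
\gd&=\{(z,W)\in\Nul:z\in\Omega_\infty\}.
\end{align*}
These sets do not depend on $r$, and $\Nul$ is compact.

Put $N_r=4\|\nabla r\|^{-2}(r_{\bar z_1},\dots,r_{\bar z_n})$, so that $N_r(r)=1$. As in \cite{Sah}, let $C_r(z;W)$ be the derivative of $\Lev_r(\cdot\,;W)$ at $z$ along $\nabla r/\|\nabla r\|^2$, with $W$ held fixed, and let
\[
D_r(z;W)=\Lev_r(z;W,\overline{N_r}),\qquad
E_r=C_r-2\re\Big(D_r\,\overline{W(\ln\|\nabla r\|)}\Big).
\]
We omit the argument $(z;W)$ when it is clear. If $(z,W)\in\Nul$, then Levi's condition and the Cauchy--Schwarz inequality show that $W$ is $\Lev_r$-orthogonal to every complex tangent vector, in particular to $Y-Y(r)N_r$. Thus
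\begin{equation}\label{null}
\Lev_r(z;W,\overline Y)=D_r(z;W)\,\overline{Y(r)(z)}\qquad\text{for all }Y\in\C^n.
\end{equation}

\section{Statement of the Main Theorem}\label{statement}

\begin{theorem}[\c{S}ahuto\u{g}lu]\label{main}
For a smooth bounded pseudoconvex domain $\Omega\subset\C^n$, $n\geq2$, the following are equivalent:
\begin{itemize}
\item[i)] for some defining function $\rho$ on a neighborhood $U$ of $\Oc$ and some $c>0$, we have $\Lev_\rho(z;W)\geq c\rho(z)\|W\|^2$ whenever $z\in U\setminus\Omega$ and $W(\rho)(z)=0$;
\item[ii)] for some defining function $\rho$ and some $\eps_0>0$, the sets $\{\rho<\eps\}$, $0\leq\eps\leq\eps_0$, are pseudoconvex;
\item[iii)] $E_\rho\geq0$ on $\gd$ for some defining function $\rho$;
\item[iv)] for some defining function $r$ and some real $h\in C^\infty(\Oc)$,
\[
\Lev_h\geq|W(h)|^2+2\re\big(D_r\,\overline{W(h)}\big)-E_r\qquad\text{on }\gd.
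\]
\end{itemize}
\end{theorem}

The type of a point enters the proof only through the proposition below. It involves the smooth Zariski tangent space, as in \cite{DM}.

\begin{definition}
For any set $X\subset\C^m$ and $q\in X$, let $T_qX\subset\C^m$ be the common kernel of the differentials $df(q)$, where $f$ ranges over the real smooth functions that vanish on $X$.
\end{definition}

Multiplying by a cutoff function shows that $f$ need only be defined near $q$. The real subspace $T_qX$ contains the complex line $\C W$ if and only if $W(f)(q)=0$ for all such $f$.

\begin{proposition}\label{curve}
Let $K\subset b\Omega$ be nonempty. Assume that for every $z\in K$ there is a vector $W$ with $(z,W)\in\Nul$ and $\C W\subset T_zK$. Then $K$ contains a point of infinite type.
\end{proposition}

The proof produces a nonsingular formal curve in $b\Omega$ through a point of $K$. Consequently Theorem \ref{main} remains true if $\Omega_\infty$ is replaced by the subset of points that lie on such a curve.

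\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\rho$ be a defining function, $p\in b\Omega$, and $W(\rho)(p)=0$. For small real $t$ put
\[
z_t=p+t\vec n(p),\qquad W_t=W-W(\rho)(z_t)N_\rho(z_t).
\]
Thus $W_t$ is the orthogonal projection of $W$ onto the complex tangent space of the level set of $\rho$ at $z_t$, and $W_0=W$.

\begin{lemma}\label{formula}
For $(p,W)\in\Nul$ we have
\begin{equation}\label{limit}
E_\rho(p;W)=\lim_{t\to0}\frac{\Lev_\rho(z_t;W_t)}{\rho(z_t)}.
\end{equation}
If $\rho=re^h$ with $h$ real and smooth, then
\begin{equation}\label{change}
E_\rho=E_r+\Lev_h-|W(h)|^2-2\re\big(D_r\,\overline{W(h)}\big)\qquad\text{on }\Nul.
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be any defining function, and rescale $t$ so that $z_t$ has velocity $\nabla r(p)/\|\nabla r(p)\|^2$. Then $r(z_t)=t+O(t^2)$. Write $Y$ for $dW_t/dt$ at $t=0$. By the product rule and \eqref{null}, at $t=0$,
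\[
\frac{d}{dt}W_t(r)(z_t)=Y(r)+W(\ln\|\nabla r\|),\qquad
\frac{d}{dt}\Lev_r(z_t;W_t)=C_r+2\re\big(D_r\,\overline{Y(r)}\big).
\]
Eliminating $Y(r)$ gives
\begin{equation}\label{general}
\lim_{t\to0}\frac{\Lev_r(z_t;W_t)}{r(z_t)}
=E_r+2\re\Big(D_r\lim_{t\to0}\frac{\overline{W_t(r)(z_t)}}{r(z_t)}\Big).
\end{equation}
For $r=\rho$ this is \eqref{limit}. If $\rho=re^h$, then $W_t(r)=-rW_t(h)$ at $z_t$, and therefore $\Lev_\rho/\rho=\Lev_r/r+\Lev_h-|W_t(h)|^2$ at $(z_t;W_t)$. Letting $t\to0$ and using \eqref{general} gives \eqref{change}.
\end{proof}

We will twice use the following consequence of compactness. If $a$ and $b\geq0$ are continuous on a compact set and $a>0$ wherever $b=0$, then $a+\lambda b>0$ for all large $\lambda$.

\begin{lemma}\label{positive}
If $E_r\geq0$ on $\gd$ for some defining function $r$, then $E_\rho>0$ on all of $\Nul$ for some defining function $\rho$.
\end{lemma}

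\begin{proof}
Call a compact subset of $\Nul$ \emph{good} if $E_\rho>0$ on it for some defining function $\rho$, and \emph{bad} otherwise. The compact set $A=\{(z,W)\in\Nul:E_r\geq0\}$ contains $\gd$, and it is good. Indeed, fix $\mu>0$ with $\mu>|D_r|^2$ on $\Nul$, and take $h=\delta e^{\mu\|z\|^2}$ with $\delta>0$. With $\sigma=|\sum w_j\bar z_j|$, formula \eqref{change} gives
\[
E_{re^h}-E_r\geq\delta\mu e^{\mu\|z\|^2}\big(1+\mu\sigma^2-2\sigma|D_r|\big)-O(\delta^2)\qquad\text{on }\Nul.
\]
The bracket is at least $1-|D_r|^2/\mu>0$, so the right side is positive for small $\delta$.

Suppose that $\Nul$ is bad. The intersection of a chain of bad sets is bad, because a continuous function that is positive on the intersection is positive on some member of the chain. By Zorn's lemma there is a minimal bad set $B$ containing $A$. The set $K$ of base points of $B\setminus A$ is nonempty and contains no point of infinite type. By Proposition \ref{curve}, there is a real $f\in C^\infty(\C^n)$ that vanishes on $K$ and satisfies $W(f)(z)\neq0$ for some $(z,W)\in B\setminus A$. Hence
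\[
A\cup\{(z,W)\in B:W(f)(z)=0\}
\]
is a proper compact subset of $B$, and by minimality some $E_\rho$ is positive on it. Choose $\lambda>0$ with $E_\rho+\lambda|W(f)|^2>0$ on $B$.

Now let $h=\chi(f)$, where $\chi(x)=\delta\sqrt{x^2+\delta^2/\lambda^2}$. We have $|\chi'|\leq\delta$, $\chi''>0$, $\chi'(0)=0$, and $\chi''(0)=\lambda$. Since $f=0$ on $K$, formula \eqref{change} gives
\[
E_{\rho e^h}=E_\rho+\lambda|W(f)|^2\quad\text{on }B\setminus A,\qquad
E_{\rho e^h}\geq E_\rho-O(\delta)\quad\text{on }A.
\]
So $B$ is good once $\delta$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For i)$\Rightarrow$ii), modify $\rho$ away from $\Oc$ so that it equals $1$ outside a compact subset of $U$. For small $\eps\geq0$ the set $\{\rho<\eps\}$ is then a smooth bounded domain that satisfies Levi's condition. For ii)$\Rightarrow$iii), Levi's condition gives $\Lev_\rho(z_t;W_t)\geq0$ for small $t>0$, and \eqref{limit} applies. The implication iii)$\Rightarrow$iv) follows by taking $h=0$. Conversely, after $h$ is extended smoothly past $b\Omega$, \eqref{change} shows that iv) is iii) for $\rho=re^h$.

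It remains to prove iii)$\Rightarrow$i). By Lemma \ref{positive} we may assume that $E_\rho>0$ on $\Nul$. Let $(p,W)$ range over the compact set of unit complex tangent vectors to $b\Omega$. Since $\rho(z_t)$ has a simple zero at $t=0$, we can write
\[
\Lev_\rho(z_t;W_t)=\Lev_\rho(p;W)+\rho(z_t)\,Q(p,W,t)
\]
with $Q$ continuous. By \eqref{limit}, $Q(p,W,0)>0$ wherever $\Lev_\rho(p;W)=0$. Hence there are $\lambda,c,t_0>0$ such that $\lambda\Lev_\rho(p;W)+Q(p,W,t)\geq c$ and $\lambda\rho(z_t)\leq1$ for $0\leq t<t_0$. For these $t$,
\[
\Lev_\rho(z_t;W_t)\geq\rho(z_t)\big(\lambda\Lev_\rho(p;W)+Q(p,W,t)\big)\geq c\rho(z_t)\|W_t\|^2.
\]
If $t_0$ is small, projection maps the complex tangent space at $p$ onto the one at $z_t$. This proves i) with $U=\Omega\cup\{p+t\vec n(p):p\in b\Omega,\ 0\leq t<t_0\}$.
\end{proof}

\section{Proof of Proposition \ref{curve}}\label{proofcurve}

If $\Phi$ is a formal power series and $F$ is smooth near $\Phi(0)$, then $F(\Phi)$ denotes the result of substituting $\Phi$ and $\overline\Phi$ into the Taylor series of $F$ at $\Phi(0)$. The variable $\zeta$ is complex and $s$ is real. The next lemma provides formal analytic discs $\Phi(\cdot,s)$ whose boundaries $|\zeta|^2=s$ lie in a given set $X$. The model is $\Phi(\zeta,s)=(\zeta,is)$ for $X=\{\operatorname{Im}v=|u|^2\}\subset\C^2$.

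\begin{lemma}\label{discs}
Let $X\subset\C^m$ be nonempty, and assume that $T_qX$ contains a complex line for every $q\in X$. Then there is $\Phi\in\C[[\zeta,s]]^m$, with $\Phi(0)\in X$ and $\Phi_\zeta(0)\neq0$, such that $F(\Phi(\zeta,|\zeta|^2))=0$ for every smooth function $F$ that vanishes on $X$ near $\Phi(0)$.
\end{lemma}

\begin{proof}
Among the points of $X$ where $\dim_\R T_qX$ is smallest, choose one where $\dim_\C(T_qX+iT_qX)$ is largest. Make it the origin of complex affine coordinates $(u,v,w)\in\C^a\times\C^b\times\C^{m-a-b}$ in which $T_0X=\C^a\times\R^b\times\{0\}$. By hypothesis $a\geq1$. Take functions vanishing on $X$ whose differentials at $0$ form a basis of the annihilator of $T_0X$. Near $0$ their common zero set is a manifold $S$ that contains $X$ and has the form
\[
v=x+i\varphi(u,\bar u,x),\qquad w=\psi(u,\bar u,x),\qquad (u,x)\in\C^a\times\R^b,
\]
where $\varphi$ is $\R^b$-valued and $\varphi,\psi$ vanish to second order at $0$.

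For $q\in X$ near $0$ we have $T_qX\subset T_qS$, and minimality forces equality. So if a smooth function on $S$ vanishes on $X$ near $0$, then its first derivatives do too. By induction,
\begin{equation}\label{flat}
\text{a smooth function on $S$ that vanishes on $X$ has zero Taylor series at $0$.}
\end{equation}
By maximality, $T_qS$ lies in a complex subspace of dimension $a+b$ for $q\in X$ near $0$. Hence the holomorphic $(a+b+1)$-forms
\[
dw_j\wedge du_1\wedge\dots\wedge du_a\wedge dv_1\wedge\dots\wedge dv_b
\]
vanish on these tangent spaces. By \eqref{flat}, their pullbacks to $S$ have zero Taylor series at $0$. By the formal inverse function theorem, $(u,\bar u,v)$ can replace $(u,\bar u,x)$ as the variables of $\C[[u,\bar u,x]]$. In these variables the vanishing of the forms says that $\partial\psi_j/\partial\bar u_k=0$ for all $j,k$. Thus, as formal series,
\begin{equation}\label{holo}
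\psi(u,\bar u,x)=\Psi(u,x+i\varphi(u,\bar u,x))\qquad\text{with }\Psi\in\C[[u,v]]^{m-a-b}.
\end{equation}

Let $H$ be the operator on $\C[[\zeta,\bar\zeta]]$ that multiplies $\zeta^j\bar\zeta^k$ by $i\operatorname{sgn}(j-k)$. It preserves degrees and real series, and $Hy+iy$ always lies in the subring $R=\C[[\zeta,|\zeta|^2]]$. Put $u=(\zeta,0,\dots,0)$ and solve Bishop's equation
\[
x=H\varphi(u,\bar u,x)
\]
for a vector $x$ of real series without constant term. This can be done degree by degree: since $\varphi$ vanishes to second order, the terms of degree $d$ on the right involve only terms of $x$ of degree less than $d$. Then $v=x+i\varphi(u,\bar u,x)$ has components in $R$, and by \eqref{holo} so does $w=\psi(u,\bar u,x)$. Hence $(u,v,w)=\Phi(\zeta,|\zeta|^2)$ for some $\Phi\in\C[[\zeta,s]]^m$, and $\Phi_\zeta(0)\neq0$. Finally, $F(\Phi(\zeta,|\zeta|^2))$ is the Taylor series of $F|_S$ evaluated at $(u,\bar u,x)$, which is zero by \eqref{flat}.
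\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Let $r$ be the signed distance to $b\Omega$ near $b\Omega$. The hypothesis is local, so after permuting coordinates and shrinking $K$ we may assume that $r_{z_n}\neq0$ on $K$.

\smallskip
\noindent\textit{Attaching Discs to the Lift.} Put
\[
G=(r_{z_1},\dots,r_{z_n})/r_{z_n},\qquad X=\{(z,G(z)):z\in K\}\subset\C^{2n}.
\]
Let $z\in K$ and let $W$ be as in the hypothesis. By \eqref{null}, $W(r_{\bar z_j})=D_r\,r_{\bar z_j}$ at $z$ for every $j$, so $W(\overline G)(z)=0$. If a real function $F$ vanishes on $X$, then $f=F(\cdot,G)$ vanishes on $K$, and the chain rule gives
\[
0=W(f)(z)=\big(W,W(G)(z)\big)(F)(z,G(z)).
\]
Thus $T_{(z,G(z))}X$ contains a complex line. Lemma \ref{discs} yields $\Phi=(\gamma,\xi)$ with $p=\gamma(0)\in K$ and
\begin{equation}\label{attached}
r(\gamma)=0,\qquad G(\gamma)=\xi\qquad\text{when }s=|\zeta|^2.
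\end{equation}
The second identity and $\Phi_\zeta(0)\neq0$ imply $\gamma_\zeta(0)\neq0$.

It suffices to show that $r(\gamma(\zeta,s))=0$ as a series in $\zeta,\bar\zeta,s$. For then the Taylor polynomials of $\gamma(\zeta,0)$ are nonsingular curves with arbitrarily high order of contact with $b\Omega$ at $p$, and so $p\in\Omega_\infty$.

\smallskip
\noindent\textit{The Discs Lie in the Boundary.} Suppose that $r(\gamma(\zeta,s))\neq0$. Then the formal expansion of $r(\gamma(\eps\zeta,\eps^2))$ in powers of $\eps$ begins with $\eps^kP(\zeta)$, where $k\geq1$ and $P$ is a nonzero real polynomial in $\zeta,\bar\zeta$. Let $\gamma_\eps(\zeta)$ and $\xi_\eps(\zeta)$ be obtained from $\gamma(\eps\zeta,\eps^2)$ and $\xi(\eps\zeta,\eps^2)$ by discarding the powers of $\eps$ above $k$. They are holomorphic polynomials in $\zeta$. By Taylor's theorem, as $\eps\to0^+$,
\begin{equation}\label{expansion}
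r\circ\gamma_\eps=\eps^kP+O(\eps^{k+1})\qquad\text{in }C^1(\{|\zeta|\leq1\}).
\end{equation}
On the unit circle $\eps^2=|\eps\zeta|^2$, so \eqref{attached} gives $P=0$ and $\xi_\eps=G\circ\gamma_\eps+O(\eps^{k+1})$ there. Consequently, on the circle,
\[
\sum_j\xi_{\eps,j}\,\gamma_{\eps,j}'
=\frac{(r\circ\gamma_\eps)_\zeta}{r_{z_n}\circ\gamma_\eps}+O(\eps^{k+1})
=\eps^k\frac{P_\zeta}{r_{z_n}(p)}+O(\eps^{k+1}).
\]
The left side is a holomorphic polynomial. The theorems of Cauchy and Stokes therefore give
\begin{equation}\label{mass}
0=\int_{|\zeta|=1}P_\zeta\,d\zeta=\frac i2\int_{|\zeta|<1}\Delta P\,dA.
\end{equation}

On the other hand, $P$ is subharmonic on the unit disc. To see this, fix $M>\max_{|\zeta|\leq1}P$. By \eqref{expansion},
\[
-\eps^{-k}\,r\big(\gamma_\eps-M\eps^k\vec n(p)\big)\longrightarrow M-P
\]
uniformly on the closed disc. So for small $\eps$ the analytic discs $\gamma_\eps-M\eps^k\vec n(p)$ lie in $\Omega$ near $p$, where $-\ln(-r)$ is plurisubharmonic. In the limit $-\ln(M-P)$ is subharmonic, that is,
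\[
\Delta P+\frac{|\nabla P|^2}{M-P}\geq0.
\]
Letting $M\to\infty$ gives $\Delta P\geq0$. By \eqref{mass}, $P$ is harmonic on the disc. Since it vanishes on the circle, $P=0$. This contradiction completes the proof.
\end{proof}

\end{document}
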